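\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\DeclareMathOperator{\Res}{Res}
\newcommand{\ve}{\varepsilon}

\title{Rigidity of quasi-solvable PT-symmetric sextic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the levels of a general complex sextic potential whose wave functions are a polynomial of degree $n$ times an exponential. The even sextic has $\lfloor n/2\rfloor+1$ such levels. We prove that a sextic which is not a translate of an even one has at most $Cn/\log n$, with $C$ an absolute constant. We also find all potentials with an algebraic sector of maximal dimension. The only non-even ones with $n\ge2$ form a curve for $n=3$ and a finite set for $n=5$. In the PT-symmetric case all these levels are real.
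\end{abstract}

\section{Introduction}

The even sextic oscillator is the standard quasi-exactly solvable system \cite{T,U}, and PT symmetry has supplied several complex relatives of it (see e.g.\ \cite{BB,BCQ,BM}). Bagchi, Cannata and Quesne \cite{BCQ} admitted all the odd powers of $x$ and solved the problem when the polynomial factor of the wave function has degree $n\le2$. They obtained real energies, and their potentials with two levels are translates of the even sextic. For arbitrary $n$ the equations for a single level are well known \cite{M,Q,ABV}, and Theorem 4.2 of \cite{ABV} bounds the number of levels by $n+1$. We know of no earlier bound that separates the even sextic from all the others.

This paper has two aims.

\noindent (i) We show that a sextic with more than $Cn/\log n$ levels is a translate of the even one. The bound holds for each individual potential, uniformly in its complex coefficients. Its proof adapts the determinant method of Bombieri and Pila \cite{BP}, in the $p$-adic form due to Heath-Brown \cite{HB}, and Gallagher's larger sieve \cite{G}.

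\noindent (ii) We determine, for every $n$, the potentials with a maximal algebraic sector. The conclusion of \cite{BCQ} extends to all $n\ge2$ except $3$ and $5$. For $n=5$ we obtain a non-even PT-symmetric sextic with three real levels.

\section{Sextic potentials and their quasi-exact levels}

After a scaling, a translation and the addition of a constant, every complex sextic takes the form
\begin{equation}\label{V}
V=\tfrac12(W^2-W')-nx^2-cx,\qquad W=x^3+ax+b .
\end{equation}
Its odd part is $bx^3+(ab-c)x$, and it has no $x^5$ term. So $V$ is a translate of an even polynomial exactly when $b=c=0$. A PT-symmetric sextic with positive leading coefficient reduces to (\ref{V}) with $a,n$ real and $b,c$ imaginary.

By a \emph{level} we mean a number $E$ for which $-\frac12\psi''+V\psi=E\psi$ has a solution $\psi=fe^{-S}$, where $f$ is a monic polynomial and $S$ is a polynomial with leading term $x^4/4$. (The opposite sign of $S$ is reduced to this one by $x\to e^{i\pi/4}x$.) Comparing powers of $x$ gives $S'=W$, $\deg f=n$ and
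\begin{equation}\label{f}
\tfrac12f''-Wf'+Qf=0,\qquad Q=nx^2+cx+E .
\end{equation}
From now on $n\ge2$ is an integer and $N$ is the number of levels. Each level has only one $f$, since the difference of two would be a solution of lower degree.

Write (\ref{f}) as $Mf=-Ef$. Then
\begin{equation}\label{M}
Mx^m=(n-m)x^{m+2}+cx^{m+1}-amx^m-bmx^{m-1}+\tbinom m2x^{m-2}.
\end{equation}
Thus $M$ raises every degree other than $n$ by exactly two, and a finite-dimensional invariant space of polynomials can contain only the degrees $n,n-2,\dots$. The largest such space $U$ is the \emph{algebraic sector}, and
\[
N\le\dim U\le\lfloor n/2\rfloor+1 .
\]
Our results are the following.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that $N\le Cn/\log n$ for all $n\ge2$ and all complex $a,b,c$ with $(b,c)\ne(0,0)$.
\end{theorem}

\begin{theorem}\label{max}
If $V$ is PT symmetric, all its levels are real and $N=\dim U$. For complex $a,b,c$, we have $\dim U=\lfloor n/2\rfloor+1$ exactly in the following cases:
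\[
\begin{array}{ll}
\mbox{\rm(a)}& b=c=0;\\[1mm]
\mbox{\rm(b)}& n=3,\quad (3a+7c^2)(a+c^2)=9,\quad b=-\frac59c(a+c^2);\\[1mm]
\mbox{\rm(c)}& n=5,\quad c^4=\frac{52}{11},\quad a=-\frac12c^2,\quad b=-\frac{10}{11c}.
\end{array}
\]
\end{theorem}

We prove Theorem \ref{max} here and Theorem \ref{main} in Section 3.

\subsection{The PT-symmetric case}

We use the anti-isospectral substitution $x=it$ of \cite{KUW}. The potential $-V(it)$ is real for real $t$, and the functions $u(it)e^{-S(it)}$ with $u\in U$ decay like $e^{-t^4/4}$. On this space $M$ acts as the symmetric operator $-\frac12d^2/dt^2-V(it)$. Hence $M$ is diagonalizable on $U$ with real eigenvalues. These are simple because $f$ is unique, so $N=\dim U$.

\subsection{The maximal case}

Suppose that $\dim U=\lfloor n/2\rfloor+1$. Then $U$ has a basis
\[
u_m=x^m+\sum_{l\ \rm odd}e_l(m)x^{m-l},\qquad m=n,n-2,\ldots\ge0,
\]
with $e_l(m)=0$ for $l>m$. Moreover $Mu_m=(n-m)u_{m+2}+\sum_{j\ge0}\mu_j(m)u_{m-2j}$, where $\mu_j(m)$ is the coefficient of $x^{m-2j}$ in $Mu_m$. The coefficient of $x^{m+2-l}$ in this identity gives
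\begin{equation}\label{e}
(n-m+l)e_l(m)-(n-m)e_l(m+2)=t_l(m),
\end{equation}
where, omitting the argument $m$ and terms with negative index,
\[
t_l=-c\delta_{l1}+bm\delta_{l3}+a(m-l+2)e_{l-2}-\tbinom{m-l+4}2e_{l-4}+\sum_j\mu_j\,e_{l-2-2j}(m-2j).
\]
Solving (\ref{e}) downwards from $m=n$ expresses $e_l(m)$ as a combination of $t_l(m),t_l(m+2),\dots,t_l(n)$ with positive coefficients. The first two steps give
\[
e_1=-c,\qquad t_3=bm+c(a+c^2),\qquad e_3=\tfrac1{15}b(3m+2n)+\tfrac13c(a+c^2).
\]
If $n$ is even, $e_1(0)=e_3(0)=0$ forces $b=c=0$.

If $n$ is odd, $e_3(1)=0$ gives
\begin{equation}\label{c1}
(2n+3)b=-5c(a+c^2),\qquad e_3=\tfrac15b(m-1).
\end{equation}
Next $t_5=-(m-1)[c+\frac15b(3a+7c^2)]$. So $e_5(3)=0$ gives
\begin{equation}\label{c2}
b(3a+7c^2)=-5c
\end{equation}
and $e_5\equiv0$. Then $t_7=\frac1{25}b(10+11bc)(m-1)(m-3)$. For $n\ge5$, the condition $e_7(5)=0$ gives
\begin{equation}\label{c3}
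b(10+11bc)=0
\end{equation}
and $e_7\equiv0$. Finally $t_9=-\frac1{25}b^3(m-1)(m-3)(m-5)$, so for $n\ge7$ the condition $e_9(7)=0$ gives $b=0$. By (\ref{c2}), $b=0$ implies $c=0$. For $b\ne0$, equations (\ref{c1})--(\ref{c3}) reduce to (b) and (c).

\subsection{The $n=3$ and $n=5$ cases}

In case (a), the monomials $x^n,x^{n-2},\dots$ span an invariant space. In cases (b) and (c), put $u_m=x^m-cx^{m-1}+\frac15b(m-1)x^{m-3}$ for odd $m\le n$. Direct substitution in (\ref{M}) gives
\begin{multline*}
Mu_m=(n-m)u_{m+2}-(am+c^2)u_m\\
+\left[\tbinom m2+\tfrac65bc(m-1)\right]u_{m-2}-\tfrac15b^2(m-1)(m-3)u_{m-4}.
\end{multline*}
This completes the proof of Theorem \ref{max}.

Both cases contain PT-symmetric potentials, with $c=i\gamma$ and $\gamma$ real. In (b), $\gamma$ is free and $a=\frac13\big(5\gamma^2\pm\sqrt{4\gamma^4+27}\big)$. In (c), $\gamma^4=\frac{52}{11}$, and up to a constant
\[
V=\tfrac12x^6+\tfrac12\gamma^2x^4+\tfrac{10i}{11\gamma}x^3-\tfrac{65}{11}x^2-\tfrac{6i\gamma}{11}x .
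\]
This potential has three distinct real levels.

\section{An arithmetic viewpoint}

If $V$ is not even, the product of the differences of its levels is divisible by high powers of many primes. For large $N$ this contradicts the product formula, provided that the coefficients of $W$ have small height. Sections 3.1--3.4 bound the height, and Section 3.5 carries out the sieve.

Fix $n$ and a potential with $(b,c)\ne(0,0)$ and $N$ distinct levels. These conditions are polynomial equations and inequations over $\mathbb Q$. By the Nullstellensatz we may therefore assume that $a,b,c$, the levels, the roots $r_1,r_2,r_3$ of $W$ and the zeros of all the $f$'s lie in one number field.

For each place $v$ of this field, $|\cdot|=|\cdot|_v$ extends the usual real or $p$-adic absolute value. The weights $w_v$ are normalized to sum to $1$ over each place of $\mathbb Q$, so that $\sum_vw_v\log|z|_v=0$ for $z\ne0$. Put $n_v=n$ at infinite places and $n_v=1$ at finite ones, and let
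\[
R=R_v=\max(n_v^{1/4},|r_1|,|r_2|,|r_3|),\qquad \eta=n_v/R^4\le1 .
\]

Let $H=H_0n/N$, where $H_0$ is a large absolute constant. We must bound $H$ below by a constant multiple of $\log n$. So we may assume that $n$ is large and $H\le\log n$.

Call a place \emph{ordinary} if it lies over a prime $p>H$, and \emph{exceptional} otherwise. Infinite places are exceptional. In Sections 3.1--3.4, the notations $A\ll B$ and $A=O(B)$ mean
\[
|A|\le B\ \mbox{ at ordinary places},\qquad |A|\le H^CB\ \mbox{ at exceptional places},
\]
with $C$ absolute. We write $A\asymp B$ if $A\ll B\ll A$. At ordinary places, a sum of bounds is read as their maximum. Only finitely many nonzero rational constants will be inverted, and we choose $H_0$ so that they are units at all ordinary places.

\begin{proposition}
At every place, $b\ll R^5\eta^5$ and $c\ll R^5\eta^5$.
\end{proposition}

\subsection{The zeros of the wave functions}

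Let $x_1,\dots,x_n$ be the zeros of $f$. They are simple. By (\ref{f}), $Q$ is the polynomial part of $Wf'/f$, so
\begin{equation}\label{sym}
c=\sum_ix_i,\qquad E=an+\sum_ix_i^2,\qquad Q(r_1)=\sum_i(x_i-r_2)(x_i-r_3).
\end{equation}

\begin{lemma}\label{zeros}
We have $x_i\ll R$ and $W(x_i)\ll n_v^{1/2}R$. Hence $c\ll n_vR$ and $E\ll n_vR^2$. Over an odd prime, $|x_i|\le R$ and $|E|\le R^2$.
\end{lemma}

\begin{proof}
Let $X=\max(R,|x_1|,\dots,|x_n|)$. Differentiating (\ref{f}) $k\le n$ times gives
\[
f^{(k+2)}=2Wf^{(k+1)}+\sum_{j=1}^3T_{kj}f^{(k+1-j)},\qquad
T_{kj}=2\tbinom kjW^{(j)}-2\tbinom k{j-1}Q^{(j-1)}.
\]
By (\ref{sym}), $|T_{kj}(x_i)|\le C_0n_v^jX^{3-j}\le C_0(n_v^{1/2}X)^{j+1}$, where $C_0$ is absolute and equals $1$ at finite places.

Suppose that $|2W(x_i)|>C'n_v^{1/2}X$, where $C'$ is a large absolute constant at infinite places and $C'=1$ at finite places. Starting from $f(x_i)=0\ne f'(x_i)$, induction shows that the first term of the recurrence always dominates. Hence $f^{(n+1)}(x_i)\ne0$, which is absurd. So $|2W(x_i)|\le C'n_v^{1/2}X$ for all $i$.

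At a finite place with $X>R$, the largest zero has $|W(x_i)|=X^3$, so $|2|X^2\le1$. This is impossible over an odd prime, and gives $X\le\sqrt2$ over $2$. At an infinite place with $X>2R$, the largest zero has $|W(x_i)|\ge X^3/8$, so $X\ll n^{1/4}\le R$.
\end{proof}

\subsection{Expansion at a large place}

Call a place \emph{large} if it is ordinary with $\eta<1$, or exceptional with $\eta\le H^{-C_1}$. The absolute constant $C_1$ is chosen last, large enough to absorb the implied constants below. At a place that is not large, $\eta^{-1}\ll1$ and the Proposition follows from Lemma \ref{zeros}. So we fix a large place until the end of Section 3.4. There, $A\ll\eta|A|+B$ implies $A\ll B$.

We work in an algebraic closure of the completion. Choose $t$ with $|t|\asymp R$, replace $x$ by $tx$, and keep the names $a,b,c,E$ for $a/t^2,b/t^3,c/t,E/t^2$. Put
\[
\hbar=t^{-4},\qquad \ve=2\hbar E,\qquad Y=W-\hbar f'/f .
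\]
Equation (\ref{f}) becomes
\begin{equation}\label{ric}
Y^2-\hbar Y'=P-\ve,\qquad P=W^2-\hbar W'-2\hbar(nx^2+cx).
\end{equation}
Now $\max_j|r_j|\asymp1$ and $n_v|\hbar|\asymp\eta$. By Lemma \ref{zeros}, $\hbar c$ and $\ve$ are $O(\eta)$, and every zero of $f$ is within $O(\eta^{1/6})$ of a root of $W$.

Number the roots so that $\sigma=|r_1-r_2|$ is the smallest distance between them. As their sum is zero, $r_3$ is at distance $\asymp1$ from the other two. Let $\Gamma_j$ be the circle about $r_j$ whose radius $\rho_j$ is the distance to the nearest other root, divided by $3$ if the place is infinite. We use $\Gamma_j$ only when $\rho_j\gg1$, which at first is known for $j=3$.

Rational functions $g$ are estimated in the supremum norm on $\Gamma_j$ at an infinite place, and in the Gauss norm of radius $\rho_j$ at a finite place. Let $\Res_jg$ be the sum of the residues in the open disc bounded by $\Gamma_j$. Then $\Res_jg\ll\|g\|$, $1/W\ll1$ and $f'/f\ll n_v$. For the functions that occur below we also have
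\begin{equation}\label{bern}
g'\ll n_v\|g\| .
\end{equation}
At finite places this is the standard bound $\|g'\|\le\|g\|/\rho_j$. At infinite places it is a Bernstein inequality. Our functions have at most $Cn$ poles, all at distance at least $\rho_j/2$ from $\Gamma_j$. Multiply $g$ by the Blaschke product of its poles on one side of $\Gamma_j$, and apply the maximum principle on that side. This gives $|g|\ll\|g\|$ within distance $\rho_j/n$ of $\Gamma_j$, and Cauchy's estimate yields (\ref{bern}).

Let $W_0$ be a monic cubic with $W-W_0=O(\eta)$, and write $P=W_0^2+\delta$. Regard $\hbar$, $\ve$ and the coefficients of $\delta$ as indeterminates of degree one; their actual values are $O(\eta)$. Then (\ref{ric}) has a unique formal solution $Z=W_0+\cdots$. Its coefficients are polynomials in $x$, $1/W_0$ and the coefficients of $W_0$ over $\mathbb Z[\frac12]$. It is the expansion of the usual WKB series \cite{D},
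\begin{equation}\label{wkb}
Z=P_\ve^{1/2}+\frac\hbar4(\log P_\ve)'+\frac{\hbar^2}{48}\left[\frac{P''}{P_\ve^{3/2}}+5\Big(\frac{P'}{P_\ve^{3/2}}\Big)'\right]+\cdots,\qquad P_\ve=P-\ve .
\end{equation}
Let $Z_J$ be its truncation at degree $J$, where $J$ is bounded by an absolute constant. We regard $Y$ as a function on the set of levels, and denote divided differences by square brackets.

\begin{lemma}\label{dd}
For any $k+1\le J+1$ distinct levels,
\[
Y[\ve_0,\dots,\ve_k]=Z_J[\ve_0,\dots,\ve_k]+O(\eta^{J+1-k}).
\]
\end{lemma}

\begin{proof}
The difference $G=Y-Z_J$ is $O(\eta)$ and satisfies $(2Z_J+G)G-\hbar G'=F$. Here $F$ is a polynomial in the indeterminates whose terms all have degree greater than $J$, so $F[\ve_0,\dots,\ve_k]\ll\eta^{J+1-k}$.

Take divided differences by the Leibniz rule, and use induction on $k$. The terms containing $G_k=G[\ve_0,\dots,\ve_k]$ are $(2W_0+O(\eta))G_k-\hbar G_k'$, and $\hbar G_k'\ll\eta\|G_k\|$ by (\ref{bern}). Every other term on the left is a divided difference of $G$ of lower order times a bounded factor. Hence $G_k\ll\eta\|G_k\|+\eta^{J+1-k}$.
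\end{proof}

Define the positive rationals $\kappa_k$ by $\sqrt{1-z}=1-\sum_{k\ge1}\kappa_kz^k$. Taking $W_0=W$ and $J=k\ge1$ gives
\begin{equation}\label{lead}
Y[\ve_0,\dots,\ve_k]=-\kappa_kW^{1-2k}+O(\eta).
\end{equation}
Let $\nu_j$ be the number of zeros of $f$ inside $\Gamma_j$. Since $\Res_jY=-\hbar\nu_j$, we get
\begin{equation}\label{nu}
\nu_j[E_0,E_1]=\frac1{W'(r_j)}+O(\eta),\qquad \nu_j[E_0,\dots,E_k]\ll|\hbar|^{k-1}.
\end{equation}

\subsection{Levels as lattice points}

\begin{lemma}\label{sep}
Distinct levels have distinct values of $\nu_3$, and $\sigma\gg1$.
\end{lemma}

\begin{proof}
For two levels, (\ref{nu}) gives $|\nu_3-\nu_3'|\asymp|E-E'|$, which proves the first claim. The last formula of (\ref{sym}) gives $Q(r_1)\ll n_v(\sigma+\eta^{1/6})$ for each level. Subtracting, we find
\[
\nu_3-\nu_3'\ll n_v(\sigma+\eta^{1/6}).
\]
On the other hand, the $\nu_3$ are $N$ distinct integers in $[0,n]$. In the real or in any $p$-adic absolute value, their diameter is therefore at least $n_v(N-1)/n\ge n_v/H$. At an ordinary place this exceeds $1/p$, so the diameter is $1$. In all cases $\sigma+\eta^{1/6}\gg1$, and so $\sigma\gg1$.
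\end{proof}

All three circles are now available, and $\nu_1+\nu_2+\nu_3=n$. The levels correspond to $N$ distinct lattice points $\nu=(\nu_1,\nu_3)$ of $[0,n]^2$. Let $K\ge3$ be an absolute constant, to be fixed in Section 3.4.

\begin{lemma}\label{line}
There are $K+1$ levels and a form $\varphi=\varphi_1\Res_1+\varphi_3\Res_3$, with rational coefficients and $\max(|\varphi_1|,|\varphi_3|)=1$, such that
\begin{equation}\label{phi}
\varphi\big(Y[\ve_0,\dots,\ve_k]\big)\ll\eta^5\qquad(1\le k\le K).
\end{equation}
\end{lemma}

\begin{proof}
If $K+1$ of the lattice points lie on a line, its normal gives a form for which the left side of (\ref{phi}) vanishes. We distinguish three cases.

\emph{The place is infinite.} By the pigeonhole principle, some $K+1$ levels have their $\nu_3$ in an interval of length at most $CH$. Their energies then differ by $O(1)$. By Newton's interpolation formula and (\ref{nu}),
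\[
\det(\nu^{(1)}-\nu^{(0)},\ \nu^{(i)}-\nu^{(0)})\ll|\hbar|\ll\eta .
\]
This integer must vanish, so the points are collinear.

\emph{The place lies over $p$, and $\eta^{K+5}\ge1/p$.} Such a place is ordinary, by the choice of $C_1$. A residue class modulo $p$ contains at most $n/p+1\le2N/H_0$ values of $\nu_3$. So we can choose $K+1$ levels with pairwise incongruent $\nu_3$, and then $|\ve_i-\ve_j|=\eta$.

Let $\varphi$ be a primitive integer form that vanishes on $\nu^{(1)}-\nu^{(0)}$. By (\ref{nu}), the vectors $\nu^{(i)}-\nu^{(0)}$ are parallel up to $O(\eta)$. The integers $\varphi(\nu^{(i)}-\nu^{(0)})$ therefore have absolute value less than $1$, and are divisible by $p$. Hence the left side of (\ref{phi}) is at most $\eta\,p^{-1}\eta^{-k}\le\eta^5$.

\emph{The place lies over $p$, and $\eta^{K+5}<1/p$.} Put $\tau=1/(4K+20)$. If $p>n^{1/4}$, keep all the levels and set $u=1$. Otherwise take a power $p^l$ in $(n^{1/8},n^{1/4}]$, keep the levels in the most populated class of $\nu_3$ modulo $p^l$, and set $u=p^{-l}$. Either way at least $n^{2/3}$ levels remain, their differences are $O(u)$, and $u\eta\le n^{-\tau}$.

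Let $\pi_1,\dots,\pi_D$ be the monomials of degree at most $d$ in $\nu_1,\nu_3$, so that $D=\frac12(d+1)(d+2)$. For any $D$ of the remaining levels,
\[
\det\big(\pi_j(\nu^{(i)})\big)=\prod_{0\le i<l<D}(E_l-E_i)\cdot\det\big(\pi_j[E_0,\dots,E_i]\big).
\]
By (\ref{nu}) and the Leibniz rule, $\pi_j[E_0,\dots,E_i]\ll\eta^{\max(i-d,0)}$. So this determinant is $p$-adically $O(n^{-\tau(D-d)(D-d-1)/2})$. It is also an integer of size at most $D!\,n^{dD}$. If the absolute constant $d$ is large enough, all such determinants vanish, because $H\le\log n$. The remaining points thus lie on one curve of degree at most $d$.

The theorem of Bombieri and Pila \cite{BP} states that an absolutely irreducible curve of degree $e\ge2$ has at most $C(e,\epsilon)n^{1/e+\epsilon}$ integer points in $[0,n]^2$, for each $\epsilon>0$. So the nonlinear components of our curve carry at most $Cn^{3/5}$ points. One of its linear components must then carry more than $K$.
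\end{proof}

\subsection{Proof of the Proposition}

Write $\equiv$ for equality modulo derivatives of rational functions, and let $\Delta=4a^3+27b^2$. From $\Delta=(27b-18ax)W+(6ax^2-9bx+4a^2)W'$, integration by parts gives
\begin{equation}\label{red}
\begin{aligned}
q\Delta\,W^{-q-1}&\equiv\big[9b(3q-1)-6a(3q-2)x\big]W^{-q},\\
q\Delta\,xW^{-q-1}&\equiv\big[2a^2(3q-1)+9b(3q-2)x\big]W^{-q}.
\end{aligned}
\end{equation}
In particular, $\Delta^2W^{-3}\equiv(405b^2-48a^3-243abx)/W$.

By (\ref{lead}) and (\ref{phi}), $\varphi(1/W)$ and $\varphi(1/W^3)$ are $O(\eta)$. The pair $\varphi(1/W),\varphi(x/W)$ is obtained from $\varphi_1,\varphi_3$ by a matrix with entries $O(1)$ and determinant $\asymp1$. Hence $\varphi(x/W)\asymp1$, and so $ab=O(\eta)$. Since $\max(|a|,|b|)\asymp1$, either $a$ or $b$ is $O(\eta)$.

In each case we choose $W_0$, and two combinations $\alpha,\beta$ of the three residues, such that
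\[
\alpha(1/W_0)=\beta(x/W_0)=1,\qquad \alpha(x/W_0)=\beta(1/W_0)=0 .
\]
The total residue of $Y[\ve_0,\dots,\ve_k]$ vanishes for $k\ge1$. So in (\ref{phi}) we may replace $\varphi$ by $s\alpha+\beta$, where $s=\varphi(1/W_0)/\varphi(x/W_0)=O(\eta)$. We put $q=2k-1$. The coefficients of $\ve^k$ in $P_\ve^{1/2}$ and $P_\ve^{-3/2}$ are $-\kappa_kP^{-q/2}$ and $q(q+2)\kappa_kP^{-(q+4)/2}$ respectively.

\subsubsection{The $a=O(\eta)$ case}

We show that this case cannot occur. Choose $t$ so that $b=1$, and take $W_0=x^3+1$, with roots $\omega_j$. Then $1/W'(r_j)=-\omega_j/3+O(\eta)$. At an infinite place, this contradicts $\varphi(1/W)=O(\eta)$, because $\varphi_1$ and $\varphi_3$ are real.

At a finite place, take $\alpha=\sum\omega_j^2\Res_j$ and $\beta=\sum\omega_j\Res_j$. By symmetry, $\beta(x^lW_0^{-i})=0$ unless $l-1$ is divisible by $3$. By (\ref{red}),
\[
A_q:=\alpha(W_0^{-q})=\prod_{i<q}\frac{3i-1}{3i},\qquad
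B_q:=\beta(xW_0^{-q})=\prod_{i<q}\frac{3i-2}{3i}.
\]
With $h=(2n+3)\hbar$, we have $\delta=2axW_0-2\hbar cx-hx^2+a^2x^2-\hbar a$. Put $\xi=\max(|s|,|a|,|\hbar c|)$, and apply Lemma \ref{dd} with $J=k+2$.

A term that contains $s$, $a$ or $\hbar c$ together with another small factor is $O(\eta\xi)$. Among the terms of $P_\ve^{1/2}$ free of $a$ and $c$, only the one in $h^2x^4=h^2x(W_0-1)$ survives $\beta$. The derivatives in (\ref{wkb}) contribute no residues. The remaining $\hbar^2$ term contributes through $(W_0^2)''=30xW_0-18x$. Dividing (\ref{phi}) by $-\kappa_k$, we obtain
\[
sA_q-qaB_{q+1}+q\hbar cB_{q+2}+\frac{q(q+2)B_{q+3}}{12(q+3)}\big[h^2-3(q+4)\hbar^2\big]\ll\eta\xi+\eta^3 .
\]
Divide by $qB_{q+1}$. Up to constant factors, the coefficients of $s,a,\hbar c,h^2,\hbar^2$ become
\[
\frac{A_q}{qB_{q+1}},\qquad1,\qquad\frac{3q+1}{q+1},\qquad
\varrho(q)=\frac{(3q+1)(3q+4)}{(q+1)(q+3)},\qquad(q+4)\varrho(q).
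\]
The last four are linearly independent rational functions, since they have successively new poles at $-1$, $-3$ and $\infty$. The first is asymptotic to a nonzero multiple of $q^{-2/3}$, so it is not a rational function of odd $q$. The five sequences are therefore independent. We fix $K$ so that their first $K$ terms form a matrix of rank five.

It follows that $\xi$ and $\hbar^2$ are both $\ll\eta\xi+\eta^3$. Hence $\xi\ll\eta^3$, and then $\hbar^2\ll\eta^3$. This is impossible, because $|\hbar|\asymp\eta$ at a finite place.

\subsubsection{The $b=O(\eta)$ case}

Choose $t$ so that $a=-1$, and take $W_0=x^3-x$. Let $\alpha$ and $\beta$ be the sum and the difference of the residues in the discs about $1$ and $-1$. The form $\beta$ annihilates odd functions, and $Z$ is odd when $b=c=0$. So every term of $\beta(Z_J[\ve_0,\dots,\ve_k])$ contains $b$ or $\hbar c$.

The odd part of $\delta$ is $2bW_0-2\hbar cx$. Again put $\xi=\max(|s|,|b|,|\hbar c|)$. Lemma \ref{dd} with $J=k+4$ and (\ref{phi}) give
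\[
s\,\alpha(W_0^{-q})-qb\,\beta(W_0^{-q-1})+q\hbar c\,\beta(xW_0^{-q-2})\ll\eta\xi+\eta^5 .
\]
The substitution $z=x^2$ shows that the three residues are $\binom{-k}{2k-2}$, $\binom{-k-1/2}{2k-1}$ and $\binom{-k-1/2}{2k}$. For $k=1,2,3$, the determinant of the coefficients of $s,b,\hbar c$ is
\[
\begin{vmatrix}1&3/2&15/8\\3&315/16&3465/128\\15&45045/256&255255/1024\end{vmatrix}
=\frac{2219805}{32768}\ne0 .
\]
Thus $\xi\ll\eta^5$. In the original variables, $b\ll R^3\eta^5$ and $c\ll R^5\eta^5$. The Proposition is proved.

\subsection{The sieve}

We return to the original variables, and $O$ now has its usual meaning. By Chebyshev's estimate, the factors $H^C$ at exceptional places contribute $O(H)$ to any weighted sum of logarithms.

Let $\theta=b$ if $b\ne0$, and $\theta=c$ otherwise. Put $\Lambda_v=\log(R_v/n_v^{1/4})\ge0$. The bound of the Proposition is $R^5\eta^5=n_v^{5/4}e^{-15\Lambda_v}$. Since $\theta\ne0$, the product formula gives
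\begin{equation}\label{height}
\sum_vw_v\Lambda_v\le\tfrac1{12}\log n+O(H),\qquad
\sum_vw_v\log^+|\theta|_v^{-1}\le\tfrac54\log n+O(H).
\end{equation}

Next consider the power sums $s_k=\sum_ix_i^k$. The series $y=f'/f=\sum_ks_kx^{-k-1}$ satisfies $Wy=Q+\frac12(y'+y^2)$. This equation determines each $s_k$ as a polynomial in $E$, the same for all levels.

\begin{lemma}\label{deg}
Let $p=6j-1$ be prime if $b\ne0$, and let $p=6j+1$ be prime if $b=0$. Then $s_p$ has degree $j$ in $E$, and its leading coefficient is $\theta$ times a rational $p$-adic unit.
\end{lemma}

\begin{proof}
Write $y=\sum_jy_jE^j$ and $\widehat W=W-y_0$. Then
\[
\widehat W=x^3\big(1+ax^{-2}+bx^{-3}-nx^{-4}-cx^{-5}+O(x^{-6})\big),
\]
and for $j\ge1$,
\[
\widehat Wy_j=\delta_{j1}+\tfrac12y_j'+\tfrac12\sum_{0<i<j}y_iy_{j-i}.
\]
By induction, there are constants $\ell_j$ such that
\[
y_j=\lambda_j\widehat W^{1-2j}\big(1+\ell_jx^{-4}+O(x^{-6})\big),\qquad
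\lambda_j=\frac{2^{1-j}}j\binom{2j-2}{j-1}.
\]
Since $y_i=O(x^{3-6i})$, both $s_{6j-1}$ and $s_{6j+1}$ have degree at most $j$. The coefficient of $x^{-6j}$ in $y_j$ is $-(2j-1)\lambda_jb$. If $b=0$, the coefficient of $x^{-6j-2}$ is $(2j-1)\lambda_jc$. All primes occurring in $(2j-1)\lambda_j$ are smaller than $p$.
\end{proof}

Let $T=\prod_{i<l}(E_l-E_i)\ne0$, the product being over all the levels, and put $\tau_v=\binom N2^{-1}\log|T|_v$. By Lemma \ref{zeros}, at every place
\begin{equation}\label{crude}
\tau_v\le\tfrac32\log n_v+2\Lambda_v ,
\end{equation}
up to $O(\log H)$ at exceptional places.

Now let $v$ lie over a prime $p\le N$ as in Lemma \ref{deg}, with $j\ge5$. The expression $s_p-s_1^p$ is $p$ times a homogeneous integer polynomial of degree $p$ in the $x_i$. Let $g(E)$ be $s_p(E)-c^p$ divided by its leading coefficient. Then $g$ is monic of degree $j$, and at every level
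\[
|g(E)|\le\frac{R^p}{p\,|\theta|}.
\]
For $0\le d<N$, write $d=lj+r$ with $0\le r<j$. The polynomial $E^rg(E)^l$ is monic of degree $d$, so the determinant of the values of these $N$ polynomials at the levels is $T$. Each value is at most $R^{7d}(p|\theta|)^{-l}$, because $p\le7j$. Also
\[
\frac1j\binom N2-N\le\sum_{d<N}\lfloor d/j\rfloor\le\frac1j\binom N2 .
\]
The ultrametric inequality now gives
\begin{equation}\label{fine}
\tau_v\le7\Lambda_v+\tfrac15\log^+|\theta|_v^{-1}-\Big(\frac1j-\frac2{N-1}\Big)\log p .
\end{equation}

By Mertens' theorem for the progressions $\pm1$ modulo $6$ and Chebyshev's estimate, the sum of $\big(\frac1j-\frac2{N-1}\big)\log p$ over these primes is $3\log N+O(1)$. We use (\ref{fine}) at the places above them and (\ref{crude}) elsewhere. The product formula for $T$ and (\ref{height}) yield
\[
3\log N\le\Big(\frac32+\frac7{12}+\frac14\Big)\log n+O(H)=\frac73\log n+O(H).
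\]
Since $\log N\ge\log n-\log H$, we obtain $\log n=O(H)$. As $H=H_0n/N$, this is Theorem \ref{main}.

\section{Conclusion}

For every $\epsilon>0$ and all sufficiently large $n$, a sextic potential with $\epsilon n$ quasi-exact levels is a translate of Turbiner's even potential. In particular, the complex shift noticed in \cite{BCQ} accounts for every PT-symmetric sextic with a positive proportion of the maximal number of levels. Other multiplets do exist, as the cases $n=3$ and $n=5$ show.

We do not claim that $n/\log n$ is the true order of growth. The logarithm comes from the primes $p\le H$, at which two roots of $W$ may be close. Our non-even examples have at most three levels, and we leave open whether a bound independent of $n$ holds.

\end{document}
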